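# Fading Broadcast Channels with Delayed State Information at the Transmitter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delayed channel state information enlarges the capacity region of a fading broadcast channel, but the size of the gain has been known, even approximately, only for special fading laws. We treat the two-user problem with private and common messages and arbitrary stationary ergodic fading. For every linear deterministic fading channel, we show that the outer bound obtained by enhancing the channel to a degraded one is the capacity region. This settles the layered erasure broadcast channel with feedback. The optimal strategy transmits the sum of two independent superposition codes, one designed for each enhanced channel. For Gaussian channels with any number of antennas, the same strategy comes within 1.33 bits/s/Hz per receive antenna of the outer bound, for every fading process. With single antennas and iid fading, we give a closed-form region within 3.42 bits/s/Hz per user of capacity. We also find the generalized degrees of freedom of the two-antenna Rayleigh channel with unequal link strengths.

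## 1 Introduction

Under fast fading, a base station learns the state of its downlink only after that state has changed. Such delayed channel state information at the transmitter (CSIT) is still useful on a broadcast channel (BC), because it tells the transmitter what each receiver has overheard. For two receivers, the resulting capacity region is known for the packet erasure channel [1] and for its extensions to parallel inputs [2] and to memory [3]. For multiple-antenna Gaussian channels, Maddah-Ali and Tse [4] showed that delayed CSIT increases the degrees of freedom, and several extensions followed [5], [6]. At finite SNR, Vahid, Maddah-Ali and Avestimehr [7] found the capacity region to within 1.81 bits per user for iid Rayleigh fading with two transmit antennas and single-antenna receivers.

These results rely on an erasure structure or on statistical symmetry. In general the problem has remained open, even for simple models. For the layered erasure model of single-antenna fading, Li, Tuninetti and Devroye [9] gave inner and outer bounds that meet only for some fading laws. For Gaussian channels there are achievable regions [10], [11], but no gap that holds for all fading laws. When one of two Rayleigh links is weaker than the other, even the generalized degrees of freedom have only been bounded [12].

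For a single-antenna transmitter with no CSIT, Tse and Yates [8] found a way to handle arbitrary fading. They enhance one receiver to make the channel degraded, read a signaling scheme off the optimal auxiliary variable of the enhanced channel, and transfer the solution from a deterministic model to the Gaussian one. We apply this method to delayed CSIT, with two results:

- We find the capacity region of every two-user linear deterministic fading BC with delayed CSIT. In particular, the two-user outer bound of [9] is always tight.
- We find the capacity region of the two-user fading Gaussian BC with delayed CSIT to within $\log(5/2)<1.33$ bits/s/Hz per receive antenna. The gap does not depend on the fading process, the number of transmit antennas, or the quality of any current channel estimate. It also holds when the channel outputs are fed back.

Our outer bound is the classical one of Ozarow and Leung [13], which rests on El Gamal's theorem [14]. Our coding lemma is a variant of the block-Markov bounds of Shayevitz and Wigger [15] and Venkataramanan and Pradhan [16]. It quantizes overheard signals as in [6], [7], [11], and its analysis follows noisy network coding [17].

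The new step is a choice of distribution that makes these bounds meet. There are two enhanced channels, and their optimal schemes may claim the same signal levels for different users. We draw the two schemes independently and add them. For erasure channels this resembles the premixing of packets in [2], [3], which is the closest earlier work on the deterministic side. Sums of independent copies were used in converse proofs by Geng and Nair [18].

## 2 Background and Definitions

The transmitter has independent uniform messages $M_0,M_1,M_2$ of rates $R_0,R_1,R_2$, and receiver $i$ wants $(M_0,M_i)$. At time $t$, receiver $i$ observes

$$Y_i[t]=G_i[t]X[t]\qquad\text{or}\qquad Y_i[t]=G_i[t]X[t]+Z_i[t].$$

The first model is specified in Section 3 and the second in Section 4.

The state $\Theta[t]=(T[t],G_1[t],G_2[t])$ is stationary and ergodic, and is independent of the messages and the noise. The component $T[t]$ summarizes what the transmitter knows about the current gains. We assume that, given $T[t]$, the pair $(G_1[t],G_2[t])$ is independent of the earlier states $\Theta^{t-1}$.

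For iid fading with purely delayed CSIT, $T$ is constant. We call this the *iid case*. Any stationary ergodic fading is covered by letting $T[t]$ be its past, and $T[t]$ may also contain an estimate of the current gains.

The input $X[t]$ is a function of the messages, $\Theta^{t-1}$ and $T[t]$. As in [7], [9], [11], both receivers know the whole state sequence when they decode. The capacity region $\mathcal C$ is the closure of the set of rate triples achievable with vanishing average error probability. If $X[t]$ may also depend on the past outputs of both receivers, the region is denoted by $\mathcal C_{\rm fb}$.

Throughout, rates are nonnegative, $Y=(Y_1,Y_2)$, and $(i,j)$ ranges over $(1,2)$ and $(2,1)$.

**Definition 1.** A *test distribution* is a conditional law of $(V_1,V_2,X)$ given $\Theta$ that depends on $\Theta$ only through $T$. In the Gaussian model it must satisfy $E\|X\|^2\le1$. With $Y$ the channel output for input $X$, set

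$$a_i=I(X;Y|V_j,\Theta),\qquad b_i=I(V_i;Y_i|\Theta).$$

The region $\overline{\mathcal R}$ is the closure of the set of triples that satisfy, for some test distribution,

$$R_i\le a_i,\qquad R_0+R_i\le b_i,\qquad i=1,2. \tag{1}$$

The pair $(a_i,b_j)$ describes superposition coding on the degraded BC in which receiver $i$ is enhanced to observe both outputs.

**Lemma 1.** $\mathcal C\subseteq\mathcal C_{\rm fb}\subseteq\overline{\mathcal R}$.

In our inner bound, $X_i$ carries $M_i$, and $D_i$ describes the interference that $X_j$ causes at receiver $i$. A cloud center $W$ carries $M_0$ and all earlier descriptions.

**Lemma 2.** Consider a distribution

$$P_\Theta\,P_{W|T}\,P_{X_1|W,T}\,P_{X_2|W,T}\,P_{D_1|X_2,\Theta}\,P_{D_2|X_1,\Theta}.$$

Let $\tilde X=f(X_1,X_2)$ be a channel input, with $E\|\tilde X\|^2\le1$ in the Gaussian model, and let $\tilde Y_1,\tilde Y_2$ be its outputs. Define

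$$\begin{aligned}
A_i&=I(X_i;\tilde Y_i,D_1,D_2|W,\Theta),\\
B_i&=I(\tilde X;\tilde Y_i|\Theta)-I(X_j;\tilde Y_i,D_i|W,X_i,\Theta),\\
\rho_i&=I(X_j;D_i|W,\Theta),
\end{aligned}$$

and assume that all these mutual informations are finite. Then $\mathcal C$ contains every triple with

$$R_i<A_i,\qquad R_0+R_i<B_i,\qquad i=1,2. \tag{2}$$

An inequality whose left side is zero may be omitted.

The following construction connects the two lemmas.

**Definition 2.** To *double* a test distribution, draw pairs $(V_2,X_1)$ and $(V_1,X_2)$ independently given $\Theta$, with the conditional laws of $(V_2,X)$ and $(V_1,X)$ respectively. Set $W=(V_1,V_2)$.

The law of $(W,X_1,X_2)$ then factors as Lemma 2 requires. Moreover, given $\Theta$, the inputs $X_1$ and $X_2$ are independent copies of $X$.

To pass between weighted sum rates and allocations of signal levels, we use an elementary fact.

**Lemma 3.** Let $u,v\ge0$ be integrable under a $\sigma$-finite measure $\mu$. A pair $(x,y)$ satisfies $x+\omega y\le\int\max(u,\omega v)\,d\mu$ for all $\omega\ge0$ if and only if there is a measurable $\varphi$ with values in $[0,1]$ such that

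$$x\le\int\varphi u\,d\mu,\qquad y\le\int(1-\varphi)v\,d\mu .$$

We write $\overline F_N(x)=P(N\ge x)$. All alphabets are standard Borel, and logarithms have base 2 except where stated. The lemmas are proved in the appendix.

## 3 Linear Deterministic Broadcast Channel

### 3.1 Channel Model

The input lies in a finite abelian group, and $Y_i=G_iX$, where $G_1,G_2$ are random homomorphisms into finite abelian groups. The main example is $X\in\mathbb F^q$ with random matrices $G_1,G_2$ over a finite field $\mathbb F$. The joint law of the two maps is arbitrary.

### 3.2 Linear Deterministic BC: Capacity

**Theorem 1.** For every linear deterministic fading BC, $\mathcal C=\mathcal C_{\rm fb}=\overline{\mathcal R}$.

*Proof.* Lemma 1 is the converse. For achievability, double a test distribution and put

$$\tilde X=X_1+X_2,\qquad D_1=G_1X_2,\qquad D_2=G_2X_1 .$$

The triple $(\tilde Y_1,D_1,D_2)$ is in one-to-one correspondence with $(G_1X_1,G_2X_1,G_1X_2)$. Given $\Theta$, the pair $(V_1,X_2)$ is independent of $(V_2,X_1)$. Hence

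$$A_1=H(G_1X_1,G_2X_1|V_2,\Theta)=a_1 .$$

Given $(X_1,\Theta)$, the pair $(\tilde Y_1,D_1)$ is equivalent to $G_1X_2$. Adding an independent variable cannot decrease entropy, so

$$\begin{aligned}
B_1&=H(G_1X_1+G_1X_2|\Theta)-H(G_1X_2|V_1,\Theta)\\
&\ge H(G_1X_2|\Theta)-H(G_1X_2|V_1,\Theta)=b_1 .
\end{aligned}$$

By symmetry, $A_2=a_2$ and $B_2\ge b_2$. If a triple $R$ satisfies (1), Lemma 2 therefore gives $(1-\epsilon)R\in\mathcal C$ for $0<\epsilon<1$. The theorem follows because $\mathcal C$ is closed. ∎

### 3.3 Layered Erasure BC

In the layered erasure channel of [8], the input is $X=(\xi_1,\dots,\xi_q)$, and receiver $i$ observes the first $N_i$ symbols. We identify the symbol alphabet with a cyclic group and, in this subsection and the next, use its size as the base of logarithms. We consider the iid case and write $N_+=\max(N_1,N_2)$.

**Theorem 2.** For any joint law of $(N_1,N_2)$, the capacity region of the layered erasure BC with delayed CSIT consists of the triples satisfying

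$$R_i+\omega(R_0+R_j)\le\sum_{k=1}^q\max\big(\overline F_{N_+}(k),\ \omega\overline F_{N_j}(k)\big) \tag{3}$$

for all $\omega\ge0$ and both choices of $(i,j)$.

*Proof.* By Lemma 3, (3) holds if and only if there are $\varphi_1,\varphi_2$ with values in $[0,1]$ such that

$$R_i\le\sum_k\varphi_i(k)\overline F_{N_+}(k),\qquad R_0+R_j\le\sum_k(1-\varphi_i(k))\overline F_{N_j}(k). \tag{4}$$

Given a test distribution, let $\varphi_i(k)=H(\xi_k|\xi^{k-1},V_j)$. The chain rule, as in [8, Lemma 1], gives

$$a_i=\sum_k\varphi_i(k)\overline F_{N_+}(k),\qquad b_j=\sum_k\big(H(\xi_k|\xi^{k-1})-\varphi_i(k)\big)\overline F_{N_j}(k).$$

Thus (1) implies (4).

Conversely, given $\varphi_1,\varphi_2$, let $X$ be uniform. Let $V_j$ be a copy of $X$ in which symbol $k$ is erased independently with probability $\varphi_i(k)$. Then $a_i$ and $b_j$ equal the right sides of (4). So (3) describes $\overline{\mathcal R}$, and Theorem 1 applies. ∎

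### 3.4 Discussion

For $R_0=0$, the capacity region without CSIT [8] is given by (3) with $N_i$ in place of $N_+$. Delayed CSIT therefore has exactly one effect: the less favored receiver is credited with every layer that either receiver observes.

The allocations $\varphi_1$ and $\varphi_2$ in (4) can be chosen separately. The schemes of [9] never send fresh packets for both users in the same layer and slot, which corresponds to the extra constraint $\varphi_1+\varphi_2\le1$.

For example, let $q=2$, and let $(N_1,N_2)$ equal $(2,1)$ or $(1,2)$ with equal probability. Adding the four inequalities in (4) gives

$$2(R_1+R_2)\le3+\tfrac12\big(\varphi_1(2)+\varphi_2(2)\big).$$

The extra constraint thus limits the sum rate to $7/4$. Without it, both users can take all of layer 2 and none of layer 1, which gives $R_1=R_2=1$. Concretely, layer 2 carries the sum of one packet for each user. In the next slot, layer 1 carries the packet of the user who missed that sum.

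## 4 Fading Gaussian BC

Now $X\in\mathbb C^q$, and

$$Y_i=G_iX+Z_i,\qquad G_i\in\mathbb C^{r_i\times q},\qquad Z_i\sim\mathcal{CN}(0,I_{r_i}).$$

The noises are independent across receivers and time. The expected input power, averaged over time, is at most one, so the SNR is absorbed in the gains.

We assume $E\log(1+\|G_i\|^2)<\infty$. Since $\log(1+xy)\le\log(1+x)+\log(1+y)$, all mutual informations used below are then finite. We will repeatedly change the noise level by means of the next lemma.

**Lemma 4.** Suppose a vector of finite power is observed through a fixed linear map with independent complex Gaussian noises of positive variance at the outputs. Multiplying the noise variance at $r$ outputs by $\kappa\ge1$ decreases the mutual information by an amount between $0$ and $r\log\kappa$.

### 4.1 Fading Gaussian BC: Outer Bound

Lemma 1 holds for all antenna numbers. For single antennas in the iid case, the argument of [8] turns it into an explicit bound. Let

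$$S_i=|G_i|^2,\qquad S_+=S_1+S_2,\qquad \mu(ds)=\frac{\log e}{1+s}\,ds\quad(s\ge0).$$

Define $\mathcal R^*$ as the set of triples satisfying

$$R_i+\omega(R_0+R_j)\le\int_0^\infty\max\big(\overline F_{S_+}(s),\ \omega\overline F_{S_j}(s)\big)\,\mu(ds) \tag{5}$$

for all $\omega\ge0$ and both choices of $(i,j)$.

**Theorem 3.** For single antennas in the iid case, $\mathcal C_{\rm fb}\subseteq\overline{\mathcal R}\subseteq\mathcal R^*$.

*Proof.* Write $Y^{(s)}=\sqrt sX+Z$ with $Z\sim\mathcal{CN}(0,1)$. The I-MMSE identity [19] states that

$$I(X;Y^{(s)}|V)=\log e\int_0^s{\rm mmse}(u|V)\,du,$$

where ${\rm mmse}(u|V)=E|X-E[X|Y^{(u)},V]|^2$. Linear estimation shows that $\varphi_i(u)=(1+u)\,{\rm mmse}(u|V_j)$ lies in $[0,1]$.

Given the state, $Y$ is equivalent to $Y^{(S_+)}$ by maximal ratio combining. Averaging over the state gives

$$a_i=\int\varphi_i\overline F_{S_+}\,d\mu,$$

$$b_j\le E\log(1+S_j)-\int\varphi_i\overline F_{S_j}\,d\mu=\int(1-\varphi_i)\overline F_{S_j}\,d\mu .$$

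Lemma 3 now yields (5). ∎

### 4.2 Fading Gaussian BC: Achievability

We return to arbitrary antenna numbers and fading processes. Let $\Delta=\log(5/2)$.

**Theorem 4.** For every test distribution, $\mathcal C$ contains all triples with

$$R_i<a_i-r_i\Delta,\qquad R_0+R_i<b_i-r_i\Delta,\qquad i=1,2 .$$

An inequality whose left side is zero may be omitted.

*Proof.* Subtracting $E[X|T]$ from $X$ preserves $a_i,b_i$ and does not increase the power. We may thus assume $E[X|T]=0$. Double the test distribution and put

$$\tilde X=\frac{X_1+X_2}{\sqrt2},\qquad D_i=\frac{G_iX_j}{\sqrt2}+\hat Z_i,$$

where $\hat Z_i\sim\mathcal{CN}(0,\tfrac14I)$ is independent of everything else. Then $E\|\tilde X\|^2=E\|X\|^2\le1$. By Lemma 2 and symmetry, it suffices to bound $A_1$ and $B_1$.

From $(\tilde Y_1,D_1,D_2)$ one can form

$$\sqrt2(\tilde Y_1-D_1)=G_1X_1+\sqrt2(Z_1-\hat Z_1),\qquad \sqrt2D_2=G_2X_1+\sqrt2\hat Z_2 .$$

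These are the two channel outputs for input $X_1$, with noise variances $5/2$ and $1/2$ instead of $1$. Given $\Theta$, the variable $V_1$ is independent of these outputs and $(V_2,X_1)$ jointly. Lemma 4, applied conditionally on $(V_2,\Theta)$, gives

$$A_1\ge a_1-r_1\Delta .$$

Given $X_1$, the pair $(\tilde Y_1,D_1)$ amounts to two observations of $G_1X_2$ with independent noises of variances $2$ and $1/2$. They are equivalent to one observation with variance $(1/2+2)^{-1}=2/5$. Lemma 4, applied conditionally on $(V_1,\Theta)$, gives

$$I(X_2;\tilde Y_1,D_1|W,X_1,\Theta)\le I(X;Y_1|V_1,\Theta)+r_1\Delta . \tag{6}$$

Finally, given $\Theta$, the output $\tilde Y_1$ has the law of $(Y'+Y'')/\sqrt2$, where $Y',Y''$ are independent copies of $Y_1$. For independent vectors in $\mathbb C^r$ with finite differential entropies, the entropy power inequality [20] states that

$$2^{h(Y'+Y'')/r}\ge2^{h(Y')/r}+2^{h(Y'')/r}.$$

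It follows that $h(\tilde Y_1|\Theta)\ge h(Y_1|\Theta)$, and hence

$$I(\tilde X;\tilde Y_1|\Theta)\ge I(X;Y_1|\Theta). \tag{7}$$

Subtracting (6) from (7) gives $B_1\ge b_1-r_1\Delta$. ∎

The proof does not need to identify the optimal test distribution, or to assume that it is Gaussian. This is why it applies to every fading law.

### 4.3 Example: Rayleigh Links of Unequal Strength

Consider the iid case with $q=2$, $r_1=r_2=1$, $R_0=0$, and

$$G_1=P^{1/2}g_1,\qquad G_2=P^{\alpha/2}g_2,\qquad 0\le\alpha\le1,$$

where $g_1,g_2$ are independent $\mathcal{CN}(0,I_2)$ row vectors. The generalized degrees of freedom (GDoF) region consists of the limits $(d_1,d_2)$ of achievable pairs $(R_1,R_2)/\log P$ as $P\to\infty$. Chen, Elia and Jafar [12] showed that the sum GDoF lies between $1+\alpha^2/(2+\alpha)$ and $1+\alpha/3$. For $0<\alpha<1$, neither bound is tight.

**Theorem 5.** The GDoF region is the set of nonnegative pairs with

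$$d_2\le\alpha,\qquad d_1+2d_2\le1+\alpha,\qquad(1+\alpha)d_1+d_2\le1+\alpha . \tag{8}$$

The sum GDoF is $1+\alpha^2/(1+2\alpha)$.

The third inequality rests on the following estimate.

**Lemma 5.** Uniformly over pairs $(V,X)$ independent of $\Theta$ with $E\|X\|^2\le1$,

$$I(X;Y|V,\Theta)\le(1+\alpha)I(X;Y_1|V,\Theta)+\log\log P+O(1).$$

*Proof of Theorem 5.* For a test distribution, let $c_i=I(X;Y_i|V_i,\Theta)\ge0$. Then

$$b_1\le\log(1+P)-c_1,\qquad b_2\le\log(1+P^\alpha)-c_2 .$$

Since $g_1$ and $g_2$ have the same law, Lemma 4 gives $I(X;Y_1|V_2,\Theta)\le c_2+(1-\alpha)\log P$. The two noises are independent, so $a_1\le2c_2+(1-\alpha)\log P$. Lemma 5 gives $a_2\le(1+\alpha)c_1+o(\log P)$. Eliminating $c_1,c_2$ and applying Lemma 1 proves (8).

Now let $(d_1,d_2)$ satisfy (8). Put $X=U+P^{-d_2/2}U'$, where $U,U'$ are independent and uniform on the ball of radius $1/4$ in $\mathbb C^2$. Let $V_2=U$. Let $V_1$ equal $X$ with probability $d_1$ and an erasure otherwise.

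Bound each output entropy from below by dropping the noise, and from above by the Gaussian entropy. Up to additive constants, this gives

$$\begin{aligned}
a_1&\ge(1+\alpha-2d_2)\log P,& b_1&\ge d_1\log P,\\
a_2&\ge(1-d_1)(1+\alpha)\log P,& b_2&\ge d_2\log P .
\end{aligned}$$

By Theorem 4, $(d_1,d_2)$ is achievable. The code has $\|\tilde X\|\le1$, so the result also holds under a peak power constraint.

Finally, $\alpha$ times the second inequality in (8), added to the third, gives $(1+2\alpha)(d_1+d_2)\le(1+\alpha)^2$. Equality holds at the feasible point $d_1=(1+\alpha)/(1+2\alpha)$, $d_2=\alpha d_1$. ∎

## 5 Fading Gaussian BC: A Constant Gap Result

We now compare the inner and outer bounds for all fading processes.

**Theorem 6.** For every fading Gaussian BC, $\mathcal C\subseteq\mathcal C_{\rm fb}\subseteq\overline{\mathcal R}$, and

$$(R_0,\ R_1+r_1\Delta,\ R_2+r_2\Delta)\in\overline{\mathcal R}\quad\Longrightarrow\quad(R_0,R_1,R_2)\in\mathcal C,$$

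where $\Delta=\log(5/2)<1.33$.

*Proof.* The inclusions are Lemma 1. Under the hypothesis, for each $\eta>0$ some test distribution has $a_i-r_i\Delta\ge R_i-\eta$ and $b_i-r_i\Delta\ge R_0+R_i-\eta$. Given $0<\epsilon<1$, take $\eta$ smaller than $\epsilon$ times each nonzero rate. Theorem 4 gives $(1-\epsilon)R\in\mathcal C$, and we let $\epsilon\to0$. ∎

For single antennas, we can replace $\overline{\mathcal R}$ by the explicit region $\mathcal R^*$. We use the binary expansion input of [8],

$$X=\sqrt{3/2}\,\sum_{k\ge1}2^{-k}\xi_k, \tag{9}$$

where the $\xi_k$ are independent and uniform on $\{\pm1\pm\sqrt{-1}\}$. This input has unit power and is uniform on a square of area 6.

**Lemma 6.** Let $X$ be given by (9). For every measurable $\varphi:[0,\infty)\to[0,1]$ there is an auxiliary $V$ such that, for all $s\ge0$,

$$I(X;Y^{(s)}|V)\ge\int_0^s\varphi\,d\mu-\log\frac{\pi e}2,\qquad I(V;Y^{(s)})\ge\int_0^s(1-\varphi)\,d\mu-\log\frac{\pi e}2 .$$

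**Theorem 7.** For single antennas in the iid case, $\mathcal C_{\rm fb}\subseteq\mathcal R^*$, and

$$(R_0,\ R_1+\Delta^*,\ R_2+\Delta^*)\in\mathcal R^*\quad\Longrightarrow\quad(R_0,R_1,R_2)\in\mathcal C,$$

where $\Delta^*=\log(5\pi e/4)<3.42$.

*Proof.* The inclusion is Theorem 3. Under the hypothesis, Lemma 3 provides $\varphi_1,\varphi_2$ with

$$R_i+\Delta^*\le\int\varphi_i\overline F_{S_+}\,d\mu,\qquad R_0+R_j+\Delta^*\le\int(1-\varphi_i)\overline F_{S_j}\,d\mu .$$

Let $V_j$ be the auxiliary that Lemma 6 assigns to $\varphi_i$, with $V_1,V_2$ independent given $X$. Average the first inequality of that lemma over $s=S_+$ and the second over $s=S_j$. Since $\Delta^*=\Delta+\log(\pi e/2)$, we obtain $a_i\ge R_i+\Delta$ and $b_j\ge R_0+R_j+\Delta$. Theorem 6 completes the proof. ∎

## 6 Conclusion

With delayed CSIT, a two-user linear fading BC supports the rates allowed jointly by its two degraded enhancements. This holds exactly for deterministic channels, and to within 1.33 bits/s/Hz per receive antenna for Gaussian channels. In both cases the scheme adds two independent copies of the input that attains the outer bound.

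For general multiple-antenna fading, $\overline{\mathcal R}$ is a single-letter optimization, and we have evaluated it only in special cases. We have also assumed that each receiver eventually learns the other's channel. The exact Gaussian capacity region and the case of more than two receivers are not addressed here.

## Appendix A: Proofs

**Proof of Lemma 1.** Consider a code of length $n$ with state and output feedback, and let

$$V_j[t]=(M_0,M_j,Y^{t-1},\Theta^{t-1}).$$

The past outputs are functions of the messages, the past noise and $\Theta^{t-1}$. Hence, given $\Theta^{t-1}$, the state $\Theta[t]$ is independent of the messages and $Y^{t-1}$. Fano's inequality and the chain rule give, with $\epsilon_n\to0$,

$$\begin{aligned}
n(R_0+R_j-\epsilon_n)&\le\sum_tI(M_0,M_j;Y_j[t]\mid Y_j^{t-1},\Theta^t)\le\sum_tI(V_j[t];Y_j[t]\mid\Theta[t]),\\
n(R_i-\epsilon_n)&\le\sum_tI(M_i;Y[t]\mid V_j[t],\Theta[t])\le\sum_tI(X[t];Y[t]\mid V_j[t],\Theta[t]).
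\end{aligned}$$

The triple $(V_1[t],V_2[t],X[t])$ is a function of the messages, the past noise, $\Theta^{t-1}$ and $T[t]$. It is therefore independent of the current gains given $T[t]$.

Let $\tau$ be an independent uniform time index. By stationarity, $\tau$ is independent of $\Theta[\tau]$. Then $V_j=(\tau,V_j[\tau])$ and $X=X[\tau]$ form a test distribution that satisfies (1) to within $\epsilon_n$. ∎

**Proof of Lemma 2.** Fix $\delta>0$ and use $K$ blocks of length $n$. Each message of rate $R$ takes $\lceil2^{nKR}\rceil$ values and is used in every block. Let $L_i=\lceil2^{n(\rho_i+2\delta)}\rceil$ and $L=L_1L_2$.

*Codebooks.* A *node* for block $b$ is a tuple $\nu=(m_0,\ell[1],\dots,\ell[b-1])$, where each $\ell[\cdot]$ is a pair $(\ell_1,\ell_2)$ with $1\le\ell_i\le L_i$. Every node has its own independent codebook, consisting of:

- a center $W^n(\nu)$, drawn symbolwise from $P_{W|T}$;
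- words $X_i^n(\nu,m_i)$, drawn symbolwise from $P_{X_i|W,T}$;
- descriptions $D_i^n(\nu,\ell_i)$, drawn symbolwise from $P_{D_i|W,\Theta}$.

The states are not known in advance. Each symbol is therefore realized as a fixed measurable function of its conditioning variables and its own independent uniform seed. Each description has one further seed for the selection step below. The seeds constitute the random code.

*Encoding.* The encoder starts at node $(M_0)$. At node $\nu$ it sends $f(X_1^n(\nu,M_1),X_2^n(\nu,M_2))$ symbolwise, which requires only the current $T[t]$.

After the block it knows the states. For each description it computes

$$\Lambda=\prod_t\frac{dP_{D_i|X_j,\Theta}}{dP_{D_i|W,\Theta}},$$

evaluated at that description and the transmitted words. With $\gamma_i=2^{n(\rho_i+\delta)}$, it accepts the description with probability $\Lambda/\gamma_i$ if $\Lambda\le\gamma_i$, and rejects it otherwise. The index $\ell_i[b]$ is the first accepted index, or 1 if there is none. The two indices determine the next node.

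*Law of a block.* The seeds of the node reached in block $b$ are independent of the states and of the earlier blocks. So $(\Theta^n,W^n,X_1^n,X_2^n,\tilde Y^n)$ has exactly the law obtained by passing the state sequence through the memoryless kernels of the lemma.

Condition on these sequences, and let $p_i$ be the probability of $\{\Lambda\le\gamma_i\}$ under $\prod_tP_{D_i|X_j,\Theta}$. Each description is accepted with probability $p_i/\gamma_i$. The first accepted one has this product law conditioned on $\{\Lambda\le\gamma_i\}$. The selected description is thus within total variation distance

$$1-p_i+\exp(-p_i2^{n\delta})$$

of the product law, and the two selections are conditionally independent.

A stationary ergodic process passed through a memoryless kernel remains jointly ergodic, so $p_i\to1$ in probability. Hence each block, including its descriptions, is within total variation $o(1)$ of the ideal law.

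*Decoding.* By symmetry we consider receiver 1. Write $D=(D_1,D_2)$ and define

$$\lambda_A=\frac{dP_{X_1|W,\tilde Y_1,D,\Theta}}{dP_{X_1|W,\Theta}},\qquad
\lambda_J=\frac{dP_{W,X_1,D|\tilde Y_1,\Theta}}{d\big(P_{W,X_1|\Theta}\,P_{D_1|W,\Theta}\,P_{D_2|W,\Theta}\big)} .$$

Choose versions whose integrals under the reference laws are at most one for every value of the conditioning variables. Then $E\log\lambda_A=A_1$, and

$$\begin{aligned}
J:=E\log\lambda_J&=I(W,X_1;\tilde Y_1|\Theta)+I(D_1;X_1,\tilde Y_1|W,\Theta)+I(D_2;X_1,\tilde Y_1,D_1|W,\Theta)\\
&=I(W,X_1;\tilde Y_1|\Theta)+\rho_1-I(D_1;X_2|W,X_1,\tilde Y_1,\Theta)+\rho_2\\
&=B_1+\rho_1+\rho_2 .
\end{aligned}$$

The second line holds because $D_i$ depends on the other variables only through $(X_j,\Theta)$.

A *candidate* $(m_0,m_1,\ell[1],\dots,\ell[K])$ specifies words $W^n,X_1^n,D^n$ in each block. It *passes* if, in every block,

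$$\sum_t\log\lambda_A\ge n(A_1-\delta)\qquad\text{and}\qquad\sum_t\log\lambda_J\ge n(J-\delta).$$

The decoder outputs $(m_0,m_1)$ from any passing candidate. For fixed $K$, the ergodic theorem shows that the true candidate passes with probability tending to one.

*Wrong candidates.* Condition on the messages, the states, the noise and all seeds read by the encoder. These are the seeds of the centers, the transmitted words and the description lists at the true nodes. All other seeds remain independent and uniform. Markov's inequality gives two bounds:

1. At a false node, a block passes with probability at most $2^{-n(J-\delta)}$.
2. At a true node with the true descriptions and $m_1\ne M_1$, a block passes with probability at most $2^{-n(A_1-\delta)}$.

The bounds multiply across blocks, since different blocks use different seeds. Also, $L\,2^{-n(J-\delta)}\le2^{-n(B_1-6\delta)}$ for large $n$.

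If $m_0\ne M_0$, every node of the candidate is false. The probability that some such candidate passes is at most

$$4\cdot2^{nK(R_0+R_1-B_1+6\delta)}. \tag{10}$$

If $m_0=M_0$ and $m_1\ne M_1$, let $b$ be the last block in which the candidate's node is true. Bound 2 applies before block $b$, and bound 1 applies after it. For each $b$ there are at most $L^{K-b+1}$ index sequences. The probability that some such candidate passes is at most

$$2^{nKR_1}L\sum_{b=1}^K2^{-n(b-1)(A_1-\delta)-n(K-b)(B_1-6\delta)}
\le KL\,2^{nKR_1-n(K-1)(\min(A_1,B_1)-6\delta)} . \tag{11}$$

The first kind of candidate exists only if $R_0>0$, and the second only if $R_1>0$. This accounts for the inequalities that may be omitted. Under (2), choose $\delta$ small and then $K$ large. Since $L$ does not depend on $K$, the relevant bounds (10) and (11) vanish as $n\to\infty$.

*Fixing the seeds.* The ensemble has error probability at most some $\epsilon_n\to0$ and, in the Gaussian model, power at most one. By Markov's inequality, some choice of seeds has error probability at most $\sqrt{\epsilon_n}$ and power at most $1/(1-\sqrt{\epsilon_n})$. Appending a vanishing fraction of zero symbols restores the power constraint. ∎

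**Proof of Lemma 3.** The set of admissible $\varphi$ is convex and weak-\* compact in $L^\infty(\mu)$. Hence the pairs $(\int\varphi u\,d\mu,\int(1-\varphi)v\,d\mu)$ form a compact convex set. The pairs dominated by them form a closed convex set, which is the intersection of its supporting half-planes with nonnegative normals.

In direction $(1,\omega)$ the support function is $\int\max(u,\omega v)\,d\mu$, attained by the indicator of $\{u>\omega v\}$. The constraint in direction $(0,1)$ follows by letting $\omega\to\infty$. ∎

**Proof of Lemma 4.** The noisier output is the original output plus independent Gaussian noise. By data processing, the mutual information does not increase. The output entropy does not decrease, while the noise entropy increases by exactly $r\log\kappa$. ∎

**Proof of Lemma 5.** We count collisions between two inputs, in the spirit of the aligned images argument [21] and Kaufman's proof of the projection theorem [22].

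Let $I_1=I(X;Y_1|V,\Theta)\le\log(1+P)$. Draw $X'$ from the conditional law of $X$ given $(V,g_1,Y_1)$, conditionally independently of everything else. Let $Q=\|X-X'\|^2$, so that $EQ\le4$.

Let $\psi(z)=e^{-|z|^2}/\pi$, and let $p(y|v,g_1)$ be the conditional density of $Y_1$. Given $(v,g_1)$, the law of $(X,X',Y_1)$ is

$$P(dx|v)\,P(dx'|v)\,\frac{\psi(y-G_1x)\,\psi(y-G_1x')}{p(y|v,g_1)}\,dy .$$

For fixed $x,x'$,

$$E_{g_1}\int\psi(y-G_1x)\psi(y-G_1x')\,dy=\frac1{2\pi}E\,e^{-|G_1(x-x')|^2/2}=\frac1{2\pi\,(1+P\|x-x'\|^2/2)} .$$

Therefore $E[p(Y_1|V,g_1)(1+PQ/2)]=1/(2\pi)$. Since $-E\log p(Y_1|V,g_1)=I_1+\log\pi e$, Jensen's inequality gives

$$E\log(1+PQ)\le I_1+\log e . \tag{12}$$

Let $\zeta=Y_2-G_2X'$. Given $(V,Y_1,\Theta)$, the variables $X'$ and $Y_2$ are independent, so $h(Y_2|V,Y_1,\Theta)\le h(\zeta)$. Comparison with the probability density $(\epsilon/\pi)(1+|z|^2)^{-1-\epsilon}$ on $\mathbb C$ gives

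$$h(\zeta)\le\log(\pi/\epsilon)+(1+\epsilon)E\log(1+|\zeta|^2).$$

The pair $(g_2,Z_2)$ is independent of $(X,X')$, so $E[|\zeta|^2\mid X,X']=1+P^\alpha Q$. By Hölder's inequality, $1+P^\alpha Q\le(1+PQ)^\alpha(1+Q)^{1-\alpha}$. Jensen's inequality and (12) then give

$$E\log(1+|\zeta|^2)\le\alpha I_1+O(1).$$

Taking $\epsilon=1/\log P$ yields $I(X;Y_2|V,Y_1,\Theta)\le\alpha I_1+\log\log P+O(1)$. Adding $I_1$ proves the claim. ∎

**Proof of Lemma 6.** The intervals $\Gamma_k=[4^{k-1}-1,\,4^k-1)$, $k\ge1$, have $\mu(\Gamma_k)=2$. Let $p_k=\frac12\int_{\Gamma_k}\varphi\,d\mu$. Independently of $X$, form a random set $\mathcal N$ by including each $k$ independently with probability $p_k$. Put $V=(\mathcal N,(\xi_k)_{k\notin\mathcal N})$.

Given $s$, choose an integer $m\ge0$ with $x=(1+s)4^{-m}\in[1/2,2]$. Since $h(X)=\log6$, the entropy power inequality gives $I(X;Y^{(s)})\ge\log(1+cs)$, where $c=6/(\pi e)<1$. Given $\xi^m$, the input has variance $4^{-m}$. Hence

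$$\begin{aligned}
\beta:=H(\xi^m|Y^{(s)})&=2m-I(X;Y^{(s)})+I(X;Y^{(s)}|\xi^m)\\
&\le\log\frac{4^m+s}{1+cs}\le\log\frac{1+1/x}{c}.
\end{aligned}$$

Keeping only the first $m$ layers, we obtain

$$I(X;Y^{(s)}|V)\ge H(\xi^m|V)-\beta=2\sum_{k\le m}p_k-\beta,$$

$$I(V;Y^{(s)})\ge I\big((\xi_k)_{k\le m,\,k\notin\mathcal N};Y^{(s)}\mid\mathcal N\big)\ge2\sum_{k\le m}(1-p_k)-\beta .$$

The two sums, with their factors of 2, are the integrals of $\varphi$ and $1-\varphi$ over $[0,4^m-1)$. Each falls short of the corresponding integral over $[0,s]$ by at most $\log\max(1,x)$. The total loss is therefore at most

$$\log\frac{\max(1,x)(1+1/x)}{c}\le\log\frac3c=\log\frac{\pi e}2 .\qquad∎$$
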